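\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\hdt}{{\dot{\mathrm{H}}^{1/2}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\title{A short proof of scattering for $\hdt$ bounded solutions of the
defocusing cubic NLS on $\R^3$\footnote{2020 MSC number 35Q55}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenig and Merle that a solution of the
3d defocusing cubic NLS with bounded $\hdt$ norm is global and scatters. The
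proof rests on a Morawetz inequality with a weight in time. It needs no
concentration-compactness and no symmetry, and it gives an explicit
space-time bound.
\end{abstract}

\section{Introduction}

In this paper we revisit the defocusing cubic NLS on $\R^3$ in the scale
invariant space $\hdt$. Our purpose is to give a direct proof of the following
result of Kenig and Merle \cite{KM}.

\begin{thm}\label{main}
Let $u_0\in\hdt(\R^3)$, and let $u$ be the solution of \eqref{cp} on its maximal
forward interval $[0,T_+)$ (see Section \ref{sec2}). If
$\sup_{0<t<T_+}\nrm{u(t)}_\hdt<\infty$, then $T_+=\infty$ and $u$ scatters: for
some $u_0^+\in\hdt$,
\begin{equation*}
\lim_{t\to+\infty}\nrm{u(t)-\e^{it\Delta}u_0^+}_\hdt=0.
\end{equation*}
\end{thm}

The proof consists in estimating one quantity,
\begin{equation}\label{quantity}
\int_0^{T_+}\!\!\int_{\R^3}\frac{|u(x,t)|^4}{|t-t_*|^{1/2}}\,dx\,dt,
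\qquad
t_*=\begin{cases}T_+&\text{if }T_+<\infty,\\ 0&\text{if }T_+=\infty,\end{cases}
\end{equation}
from below and from above. The dispersive estimate shows that \eqref{quantity}
is infinite if $u$ blows up or fails to scatter (Proposition \ref{lower}). On
the other hand, \eqref{quantity} is finite if $u$ is bounded in $\hdt$ (Theorem
\ref{upper}). For this we use the interaction Morawetz inequality. That
inequality requires finite mass, which $u$ need not have. However, on a time
interval of length $\tau$ we can subtract from $u$ the free evolution of its
frequencies below $\tau^{-1/2}$. The difference has finite mass, and the errors
are handled by the inequalities of H\"older, Sobolev and Hardy. An integration
in $\tau$ then produces the weight $|t-t_*|^{-1/2}$ on one side and the $\hdt$
norm on the other.

Since the weight in \eqref{quantity} does not depend on $x$, there is no need to
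know where the solution concentrates. We use no profile decomposition, no
critical element and no long-time Strichartz estimate. As by-products, we obtain
a logarithmic lower bound for the $\hdt$ norm near a finite blow-up time, and the
bound $\exp(CA^8)$ for the $L^5_{x,t}$ norm of a solution whose $\hdt$ norm stays
below $A\ge1$ (Corollaries \ref{rate} and \ref{quant}).

We end the introduction with a discussion of earlier work. The proof in
\cite{KM} constructs a minimal counterexample by concentration-compactness and
excludes it with the Lin--Strauss estimate \cite{LS}. Murphy \cite{Mu} treated a
range of powers which includes this one, excluding the minimal counterexample by
long-time Strichartz estimates and a frequency localized interaction Morawetz
inequality; see also \cite{LX}. These are the only approaches to Theorem
\ref{main} that we know of. Scattering without an a priori bound has recently
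been proved for data in $\mathrm H^s$, $s>1/2$, in \cite{SZ}, and for radial data
in $\hdt$ in \cite{CSSWZ}. We do not address the removal of the bound for general
$\hdt$ data.

Most of our tools have a history. The interaction Morawetz inequality is due to
Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, who applied it to the
high frequencies of a solution in \cite{CKSTT2}. It has been applied to a
solution minus a free wave in the study of random data \cite{SSW}, \cite{Lu}.
Splitting the data at a frequency which depends on the length of the time
interval goes back to Bourgain \cite{B}; there the high frequencies evolve
linearly, while here the low ones do. Morawetz estimates with time dependent
weights appear in Nakanishi's work \cite{N}. The plan of proving scattering by
making the free evolution from a late time small, with a Morawetz estimate in
place of compactness, is that of Tao \cite{T1} and Dodson--Murphy \cite{DM1},
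\cite{DM2}, who work with $\mathrm H^1$ solutions. What is new here, to our
knowledge, is the scale invariant inequality of Theorem \ref{upper} and the
observation that it suffices for Theorem \ref{main}.

\section{The Cauchy problem}\label{sec2}

In this section we collect the standard facts that we need about
\begin{equation}\label{cp}
\left\{\begin{array}{l}
i\partial_tu+\Delta u=F(u),\qquad F(u)=|u|^2u,\qquad (x,t)\in\R^3\times\R,\\[4pt]
u|_{t=0}=u_0\in\hdt(\R^3).
\end{array}\right.
\end{equation}
We write $\nrm{f}_p$ for the norm of $L^p(\R^3)$, $\hat f$ for the unitary Fourier
transform, $D=(-\Delta)^{1/2}$ and $\nrm{f}_\hdt=\nrm{D^{1/2}f}_2$. The letters $C$
and $c$ denote positive absolute constants. A pair $(q,r)$ is admissible if
$\frac2q+\frac3r=\frac32$ and $2<q\le\infty$. We will use the pairs $(\infty,2)$,
$(8,\frac{12}5)$, $(5,\frac{30}{11})$ and $(\frac83,4)$.

\begin{lem}[Dispersive and Strichartz estimates, see \cite{C}]\label{linear}
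If $(q,r)$ is admissible, $I$ is an interval and $t_0\in I$, then
\begin{itemize}
\item[i)] $\nrm{\e^{it\Delta}f}_4\le C|t|^{-3/4}\nrm{f}_{4/3}$,
\item[ii)] $\nrm{\e^{it\Delta}f}_{L^q_\R L^r_x}\le C_q\nrm{f}_2$,
\item[iii)] $\displaystyle\Big\lVert\int_{t_0}^t\e^{i(t-s)\Delta}g(s)\,ds
\Big\rVert_{L^q_IL^r_x}\le C_q\nrm{g}_{L^{8/5}_IL^{4/3}_x}$.
\end{itemize}
\end{lem}

\begin{lem}[Sobolev embedding; fractional chain rule \cite{ChW}]\label{sobolev}
We have
\begin{gather*}
\nrm{f}_3\le C\nrm{D^{1/2}f}_2,\qquad \nrm{f}_4\le C\nrm{D^{1/2}f}_{12/5},\qquad
\nrm{f}_5\le C\nrm{D^{1/2}f}_{30/11},\\
\nrm{f}_6\le C\nrm{\nabla f}_2,\qquad
\nrm{D^{1/2}F(f)}_{4/3}\le C\nrm{f}_4^2\nrm{D^{1/2}f}_4 .
\end{gather*}
\end{lem}

For a time interval $I$ we set
\begin{equation*}
\nrm{v}_{X(I)}=\nrm{v}_{L^8_IL^4_x}\qquad\text{and}\qquad
\nrm{v}_{S(I)}=\nrm{v}_{L^5_IL^5_x}.
\end{equation*}
The two lemmas give
\begin{equation}\label{free}
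\nrm{\e^{it\Delta}f}_{X(\R)}\le C\nrm{f}_\hdt .
\end{equation}

\begin{dfn}
As in \cite{KM}, a solution on an interval $I$ is a function $u\in C(I;\hdt)$
such that $D^{1/2}u\in L^5_JL^{30/11}_x$ for all compact $J\subset I$, and
\begin{equation*}
u(t)=\e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^t\e^{i(t-s)\Delta}F(u(s))\,ds,
\qquad t,t_0\in I.
\end{equation*}
We call a function smooth on $I$ if it belongs to $C^1(I;\mathrm H^k)$ for all
$k\ge0$.
\end{dfn}

\begin{thm}[Local theory \cite{CW}; see also \cite{C}, \cite{KV}]\label{local}
For each $u_0\in\hdt$, \eqref{cp} has a unique maximal solution $u$, defined on an
open interval $(-T_-,T_+)$. If $J$ is a compact subinterval and $t_0\in J$, then:
\begin{itemize}
\item[i)] $D^{1/2}u\in L^q_JL^r_x$ for all admissible $(q,r)$. In particular
$\nrm{u}_{X(J)}<\infty$.
\item[ii)] If $\phi_n\to u(t_0)$ in $\hdt$, then for large $n$ the solution $u_n$
with $u_n(t_0)=\phi_n$ exists on $J$, and $u_n\to u$ in $C(J;\hdt)$.
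\item[iii)] If $u(t_0)$ is a Schwartz function, then $u$ is smooth on $J$.
\end{itemize}
\end{thm}

We close this section with the usual small data criterion, in the norm $X$. For
$0\le t<T\le T_+$, let
\begin{equation*}
\Lambda(t,T)=\Big(\int_t^T\nrm{\e^{i(t'-t)\Delta}u(t)}_4^8\,dt'\Big)^{1/8}.
\end{equation*}

\begin{lem}\label{small}
There is an absolute constant $\eta>0$ such that, for $0\le t<T\le T_+$:
\begin{itemize}
\item[i)] If $\Lambda(t,T)\le\eta$, then $\nrm{u}_{X(t,T)}\le2\Lambda(t,T)$.
\item[ii)] If $\nrm{u}_{X(t,T)}\le2\eta$, then
$\nrm{u}_{S(t,T)}\le C\nrm{u(t)}_\hdt$. If moreover $T=T_+$, then $T_+=\infty$
and $u$ scatters.
\end{itemize}
\end{lem}

\begin{proof}
Let $t<T'<T$ and $J=(t,T')$. Since $\nrm{F(u)}_{4/3}=\nrm{u}_4^3$, Lemma
\ref{linear} i) and the Hardy--Littlewood--Sobolev inequality (convolution with
$|t|^{-3/4}$ maps $L^{8/3}(\R)$ to $L^8(\R)$) give
\begin{equation*}
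\nrm{u}_{X(J)}\le\Lambda(t,T)+C\nrm{u}_{X(J)}^3 .
\end{equation*}
For small $\eta$, i) follows by continuity in $T'$. In ii), the chain rule,
H\"older's inequality and the Strichartz estimates give
\begin{align*}
\nrm{D^{1/2}F(u)}_{L^{8/5}_JL^{4/3}_x}
&\le C\eta^2\nrm{D^{1/2}u}_{L^{8/3}_JL^4_x}\\
&\le C\eta^2\Big(\nrm{u(t)}_\hdt+\nrm{D^{1/2}F(u)}_{L^{8/5}_JL^{4/3}_x}\Big).
\end{align*}
These norms are finite by Theorem \ref{local} i). For small $\eta$ we can absorb
the last term and let $T'\uparrow T$, which yields
$\nrm{D^{1/2}F(u)}_{L^{8/5}_{(t,T)}L^{4/3}_x}\le C\nrm{u(t)}_\hdt$. Lemma
\ref{linear} with the pair $(5,\frac{30}{11})$ now gives the bound in $S(t,T)$.
With the pair $(\infty,2)$ it shows that $\e^{-it'\Delta}u(t')$ is Cauchy in $\hdt$
as $t'\uparrow T$. If $T=T_+$ were finite, $u(t')$ would have a limit at $T_+$,
from which Theorem \ref{local} would continue $u$. So $T_+=\infty$, and the
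convergence of $\e^{-it'\Delta}u(t')$ is scattering.
\end{proof}

\section{Lower bound for solutions that do not scatter}\label{sec3}

In this section we prove the first half of Theorem \ref{main}. Neither the bound
in $\hdt$ nor the sign of the nonlinearity plays a role in it.

\begin{pp}\label{lower}
Let $u$ be a solution of \eqref{cp} such that either $T_+<\infty$, or $T_+=\infty$
and $u$ does not scatter. Then the integral \eqref{quantity} is infinite.
\end{pp}

The proof uses two lemmas about the function
\begin{equation*}
G(t)=\int_0^t(t-s)^{-3/4}\nrm{u(s)}_4^3\,ds,\qquad 0<t<T_+ .
\end{equation*}

\begin{lem}\label{duhamel}
For $0<t<T\le T_+$,
\begin{equation*}
\Lambda(t,T)\le\nrm{\e^{it'\Delta}u_0}_{X(t,T)}+C_1\min(t,T-t)^{1/8}G(t),
\end{equation*}
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
For $t'>t$, Duhamel's formula and Lemma \ref{linear} i) give
\begin{equation*}
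\nrm{\e^{i(t'-t)\Delta}u(t)}_4\le\nrm{\e^{it'\Delta}u_0}_4
+C\int_0^t(t'-s)^{-3/4}\nrm{u(s)}_4^3\,ds .
\end{equation*}
Take the $L^8$ norm in $t'\in(t,T)$, and use Minkowski's inequality and
\begin{equation*}
\Big(\int_t^T(t'-s)^{-6}\,dt'\Big)^{1/8}\le\min(t-s,T-t)^{1/8}(t-s)^{-3/4}.
\qedhere
\end{equation*}
\end{proof}

The second lemma is a case of the Stein--Weiss inequality \cite{SW}.

\begin{lem}\label{weighted}
For $0<T\le T_+$ and $t_0\in\R$,
\begin{equation*}
\int_0^T\big(|t-t_0|^{1/8}G(t)\big)^{4/3}\frac{dt}{|t-t_0|}
\le C\int_0^T\frac{\nrm{u(t)}_4^4}{|t-t_0|^{1/2}}\,dt .
\end{equation*}
\end{lem}

\begin{proof}
Let $\kappa(r)=|r|^{3/8}\nrm{u(t_0+r)}_4^3$ if $0<t_0+r<T$, and $\kappa(r)=0$
otherwise. The integral on the right is $\int_\R\kappa(r)^{4/3}\,dr/|r|$. If
$t=t_0+r\in(0,T)$ and $r\neq0$, the substitution $s=t_0+\sigma r$ gives
\begin{equation*}
|r|^{1/8}G(t)\le\int_\R|1-\sigma|^{-3/4}|\sigma|^{-3/8}\kappa(\sigma r)\,d\sigma .
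\end{equation*}
The kernel $|1-\sigma|^{-3/4}|\sigma|^{-3/8}$ is integrable on $\R$, since
$\frac34+\frac38>1$. The norm of $L^{4/3}(\R,dr/|r|)$ is invariant under
$r\mapsto\sigma r$, so Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By Lemma \ref{small}, $\Lambda(t,T_+)>\eta$ for all $t\in(0,T_+)$. By
\eqref{free}, there is $t_1\in(0,T_+)$ with
$\nrm{\e^{it\Delta}u_0}_{X(t_1,T_+)}\le\eta/2$. Since $\min(t,T_+-t)\le|t-t_*|$,
Lemma \ref{duhamel} shows that
\begin{equation}\label{Glower}
|t-t_*|^{1/8}G(t)\ge\frac{\eta}{2C_1}\qquad\text{for }t_1<t<T_+ .
\end{equation}
Whether or not $T_+$ is finite, $\int_{t_1}^{T_+}dt/|t-t_*|=\infty$. We conclude
by Lemma \ref{weighted}, with $T=T_+$ and $t_0=t_*$.
\end{proof}

\section{Morawetz estimate with a weight in time}\label{sec4}

In this section we prove the second half of Theorem \ref{main}:

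\begin{thm}\label{upper}
Let $u$ be a solution on a compact interval $I$, and let $A\ge1$ be such that
$\sup_{t\in I}\nrm{u(t)}_\hdt\le A$. Then, for every $t_0\in I$,
\begin{equation*}
\int_I\int_{\R^3}\frac{|u(x,t)|^4}{|t-t_0|^{1/2}}\,dx\,dt
\le CA^6\nrm{u(t_0)}_\hdt^2 .
\end{equation*}
\end{thm}

We need two lemmas. The first is well known (see \cite{CKSTT}).

\begin{lem}\label{hardy}
For $f\in\mathrm H^1(\R^3)$ and $y\in\R^3$,
\begin{equation*}
\int\frac{|f(x)|^2}{|x-y|}\,dx
+\Big|\int\frac{x-y}{|x-y|}\cdot\overline{f(x)}\,\nabla f(x)\,dx\Big|
\le C\nrm{f}_\hdt^2 .
\end{equation*}
\end{lem}

\begin{proof}
We may take $y=0$. By Hardy's inequality, the operators $\frac1{|x|}$ and
$\frac x{|x|}\cdot\nabla$ map $\dot{\mathrm H}^1$ to $L^2$, and so do their formal
adjoints $\frac1{|x|}$ and $-\frac x{|x|}\cdot\nabla-\frac2{|x|}$. By duality and
interpolation, both operators map $\hdt$ to $\dot{\mathrm H}^{-1/2}$.
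\end{proof}

The second is the interaction Morawetz inequality of \cite{CKSTT}, for the
difference between $u$ and a free wave.

\begin{lem}\label{interaction}
Let $J$ be a compact interval and $t_0\in J$. Let $u$ be a smooth solution on $J$,
and let $b$ be a smooth solution of $i\partial_tb+\Delta b=0$. Suppose that
$\nrm{u(t)}_\hdt\le A$ and $\nrm{b(t)}_\hdt\le A$ on $J$. Set $v=u-b$ and
\begin{equation*}
Y=\int_J\int|u|^3|b|\,dx\,dt,\qquad Z=\int_J\int|u|^3|\nabla b|\,dx\,dt .
\end{equation*}
Then
\begin{equation*}
\int_J\int|v|^4\,dx\,dt\le C(A^2+Z)\big(\nrm{v(t_0)}_2^2+Y\big).
\end{equation*}
\end{lem}

\begin{proof}
Write $F=F(u)$, so that $i\partial_tv+\Delta v=F$, and let $\rho=|v|^2$ and
$p=\im(\bar v\nabla v)$. We sum over repeated indices. The equation gives
\begin{align*}
\partial_t\rho&=-2\partial_kp_k+2\im(\bar vF),\\
\partial_tp_j&=\tfrac12\partial_j\Delta\rho
-2\partial_k\re(\partial_k\bar v\,\partial_jv)
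+2\re(\bar F\partial_jv)-\partial_j\re(\bar Fv).
\end{align*}
Substitute $v=u-b$ in the terms containing $F$. Since $\bar uF=|u|^4$ and
$2\re(\bar F\partial_ju)=\frac12\partial_j|u|^4$, we obtain
\begin{align}
\partial_t\rho&=-2\partial_kp_k-2\im(\bar bF),\label{mass}\\
\partial_tp_j&=\tfrac12\partial_j\Delta\rho
-2\partial_k\re(\partial_k\bar v\,\partial_jv)
-\partial_jQ-2\re(\bar F\partial_jb),\label{momentum}
\end{align}
where
\begin{equation}\label{pressure}
Q=\tfrac12|u|^4-\re(\bar Fb)\ge-|u|^3|b| .
\end{equation}
(This is the only place where the defocusing sign is used.) Integrating
\eqref{mass}, we get
\begin{equation}\label{mu}
\mu:=\sup_{t\in J}\nrm{v(t)}_2^2\le\nrm{v(t_0)}_2^2+2Y .
\end{equation}

Now define
\begin{equation*}
m(y,t)=\int\frac{x-y}{|x-y|}\cdot p(x,t)\,dx,\qquad
M(t)=\int\rho(y,t)\,m(y,t)\,dy .
\end{equation*}
Since $\nrm{v(t)}_\hdt\le2A$, Lemma \ref{hardy} gives
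\begin{equation}\label{bounds}
|m(y,t)|\le CA^2,\qquad \int\frac{\rho(y,t)}{|x-y|}\,dy\le CA^2,\qquad
|M(t)|\le CA^2\mu .
\end{equation}
The Jacobian matrix of $z/|z|$ is $\Pi_z/|z|$, where $\Pi_z$ is the orthogonal
projection onto $z^\perp$. Its trace is $2/|z|$, and $-\Delta|z|^{-1}=4\pi\delta$.
We differentiate $M$, using \eqref{mass} and \eqref{momentum}, and integrate by
parts. This is legitimate because $\rho$, $p$, $Q$ and all their spatial
derivatives lie in $L^1\cap L^\infty$. With $\Pi=\Pi_{x-y}$, the result is
\begin{align*}
M'(t)=4\pi\int\rho^2\,dx
&+2\iint\frac{\rho(y)|\Pi\nabla v(x)|^2-\Pi p(x)\cdot\Pi p(y)}{|x-y|}\,dx\,dy\\
&+2\iint\frac{\rho(y)Q(x)}{|x-y|}\,dx\,dy-2\int\im(\bar bF)(y)\,m(y)\,dy\\
&-2\iint\rho(y)\,\frac{x-y}{|x-y|}\cdot\re(\bar F\nabla b)(x)\,dx\,dy .
\end{align*}
From $|\Pi p|\le|v|\,|\Pi\nabla v|$ we have
\begin{equation*}
\Pi p(x)\cdot\Pi p(y)\le\tfrac12\rho(y)|\Pi\nabla v(x)|^2
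+\tfrac12\rho(x)|\Pi\nabla v(y)|^2,
\end{equation*}
so the first double integral is nonnegative, by symmetry in $x$ and $y$. The
remaining terms are estimated by \eqref{pressure} and \eqref{bounds}:
\begin{equation*}
M'(t)\ge4\pi\int|v|^4\,dx-CA^2\int|u|^3|b|\,dx-2\mu\int|u|^3|\nabla b|\,dx .
\end{equation*}
Integration over $J$ gives
$\int_J\int|v|^4\,dx\,dt\le C(A^2\mu+A^2Y+\mu Z)$, and \eqref{mu} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We proceed in three steps. Write $\phi=u(t_0)$.

\begin{step}
It suffices to treat smooth solutions.
\end{step}

Take Schwartz functions $\phi_n\to\phi$ in $\hdt$. By Theorem \ref{local}, for
large $n$ the solutions with $u_n(t_0)=\phi_n$ are smooth on $I$ and bounded by
$2A$ in $\hdt$, and they converge to $u$ in $C(I;L^3)$. A subsequence converges
almost everywhere on $\R^3\times I$, and the estimate passes to the limit by
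Fatou's lemma.

\begin{step}
If $u$ is smooth, $\tau>0$ and $J=I\cap[t_0-\tau,t_0+\tau]$, then
\begin{equation}\label{K}
U:=\int_J\int|u|^4\,dx\,dt
\le CA^2\int\min\big(1,A^8\tau|\xi|^2\big)\,|\hat\phi(\xi)|^2\,d\xi .
\end{equation}
\end{step}

Let $N=A^{-4}\tau^{-1/2}$. (The power of $A$ only serves to improve the final
constant.) Split $\phi=\phi_{\mathrm{lo}}+\phi_{\mathrm{hi}}$, where
$\hat\phi_{\mathrm{lo}}=\mathbf 1_{\{|\xi|\le N\}}\hat\phi$. We apply Lemma
\ref{interaction} with $b(t)=\e^{i(t-t_0)\Delta}\phi_{\mathrm{lo}}$, so that
$v(t_0)=\phi_{\mathrm{hi}}$. By Cauchy--Schwarz,
\begin{equation*}
\nrm{\nabla b(t)}_\infty\le C\int_{|\xi|\le N}|\xi|\,|\hat\phi(\xi)|\,d\xi
\le CN^2A .
\end{equation*}
Since $\nrm{u(t)}_3\le CA$, it follows that $Z\le C\tau N^2A^4\le C$. Next, by
H\"older's and Sobolev's inequalities,
\begin{equation*}
B:=\int_J\int|b|^4\,dx\,dt\le\int_J\nrm{b}_3^2\nrm{b}_6^2\,dt
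\le C\tau A^2\nrm{\nabla\phi_{\mathrm{lo}}}_2^2,
\qquad Y\le U^{3/4}B^{1/4}.
\end{equation*}
As $|u|^4\le8|v|^4+8|b|^4$, Lemma \ref{interaction} gives
\begin{equation*}
U\le CA^2\big(\nrm{\phi_{\mathrm{hi}}}_2^2+U^{3/4}B^{1/4}\big)+8B .
\end{equation*}
Now $U$ is finite, so by Young's inequality
\begin{equation*}
U\le CA^2\nrm{\phi_{\mathrm{hi}}}_2^2+CA^8B
\le CA^2\big(\nrm{\phi_{\mathrm{hi}}}_2^2
+A^8\tau\nrm{\nabla\phi_{\mathrm{lo}}}_2^2\big).
\end{equation*}
By Plancherel's theorem and the choice of $N$, this is \eqref{K}.

\begin{step}
Integration in $\tau$.
\end{step}

Multiply \eqref{K} by $\tau^{-3/2}$ and integrate over $\tau>0$. Since
\begin{equation*}
\int_{|t-t_0|}^\infty\frac{d\tau}{\tau^{3/2}}=\frac2{|t-t_0|^{1/2}}
\qquad\text{and}\qquad
\int_0^\infty\min\big(1,A^8\tau|\xi|^2\big)\frac{d\tau}{\tau^{3/2}}=4A^4|\xi|,
\end{equation*}
Fubini's theorem gives
\begin{equation*}
\int_I\int\frac{|u|^4}{|t-t_0|^{1/2}}\,dx\,dt
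\le CA^6\int|\xi|\,|\hat\phi(\xi)|^2\,d\xi=CA^6\nrm{\phi}_\hdt^2 .
\qedhere
\end{equation*}
\end{proof}

\section{End of the proof of Theorem \ref{main} and further results}

Let $0<T<T_+$, and let $A\ge1$ be a bound for $\nrm{u(t)}_\hdt$ on $[0,T]$. Apply
Theorem \ref{upper} on $I=[0,T]$, with $t_0=0$ if $T_+=\infty$ and with $t_0=T$ if
$T_+<\infty$. In both cases $|t-t_0|\le|t-t_*|$ on $I$, and so
\begin{equation}\label{final}
\int_0^T\int\frac{|u(x,t)|^4}{|t-t_*|^{1/2}}\,dx\,dt\le CA^8 .
\end{equation}
Under the hypothesis of Theorem \ref{main}, $A$ can be chosen independently of
$T$. Letting $T\uparrow T_+$, we find that \eqref{quantity} is finite. By
Proposition \ref{lower}, $T_+=\infty$ and $u$ scatters. This proves Theorem
\ref{main}.\qed

\medskip

The same estimates give quantitative forms of Corollaries 5.1 and 5.3 of
\cite{KM}. The first is of the type obtained by Merle and Rapha\"el \cite{MR} for
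radial solutions of the focusing equation.

\begin{cor}\label{rate}
If $u_0\in\hdt$ and $T_+<\infty$, then for all $T<T_+$ close enough to $T_+$,
\begin{equation*}
\sup_{0\le t\le T}\nrm{u(t)}_\hdt\ge c\,|\log(T_+-T)|^{1/8}.
\end{equation*}
\end{cor}

\begin{proof}
Let $A(T)$ be the larger of $1$ and the left side. For $t_1<T<T_+$, we combine
\eqref{Glower}, Lemma \ref{weighted} with $t_0=T_+$, and \eqref{final}, to get
\begin{equation*}
\log\frac{T_+-t_1}{T_+-T}\le CA(T)^8 .
\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{quant}
If $A\ge1$ and $\sup_{0<t<T_+}\nrm{u(t)}_\hdt\le A$, then
\begin{equation*}
\nrm{u}_{X(0,\infty)}+\nrm{u}_{S(0,\infty)}\le\exp(CA^8).
\end{equation*}
\end{cor}

\begin{proof}
We know that $T_+=\infty$. By Lemma \ref{weighted} and Theorem \ref{upper},
\begin{equation}\label{Gupper}
\int_0^\infty\big(|t-t_0|^{1/8}G(t)\big)^{4/3}\frac{dt}{|t-t_0|}\le CA^8
\qquad\text{for all }t_0\ge0 .
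\end{equation}
By \eqref{free}, we can divide $(0,\infty)$ into at most $CA^8$ intervals on each
of which the $X$ norm of $\e^{it\Delta}u_0$ is at most $\eta/2$. Let
$J=(\alpha,\beta)$ be one of them. Let $J_k=J\cap(\alpha+2^k,\alpha+2^{k+1})$,
where $k$ runs over the integers for which this set is not empty. We estimate
$\nrm{u}_{X(J_k)}$ in two ways.

First, let $\theta=\exp(-C_2A^8)$, with $C_2$ a large absolute constant, and let
$T\in J$. The interval $(\alpha,T-\theta(T-\alpha))$ has measure $\log(1/\theta)$
with respect to $dt/(T-t)$. By \eqref{Gupper} with $t_0=T$, it contains a time $t$
with $C_1(T-t)^{1/8}G(t)\le\eta/2$. Lemmas \ref{duhamel} and \ref{small} then give
$\nrm{u}_{X(t,T)}\le2\eta$. Hence the $X$ norm of $u$ is at most $2\eta$ on every
subinterval of $J_k$ of length at most $\theta2^k$, and
\begin{equation}\label{crude}
\nrm{u}_{X(J_k)}^8\le C/\theta\qquad\text{for all }k .
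\end{equation}

Second, choose $s_k\in J_{k-1}=(\alpha+2^{k-1},\alpha+2^k)$ at which $G^{4/3}$
does not exceed its average over that interval. Set
\begin{equation*}
\gamma_k=C_12^{(k+1)/8}G(s_k),\qquad
\ell_k=\nrm{\e^{it\Delta}u_0}_{X(J_{k-1}\cup J_k)}\le\eta/2 .
\end{equation*}
Then $\sum\ell_k^8\le C$, and \eqref{Gupper} with $t_0=\alpha$ gives
$\sum\gamma_k^{4/3}\le CA^8$. By Lemma \ref{duhamel},
$\Lambda(s_k,\sup J_k)\le\ell_k+\gamma_k$. So if $\gamma_k\le\eta/2$, Lemma
\ref{small} i) gives
\begin{equation*}
\nrm{u}_{X(J_k)}^8\le2^8(\ell_k+\gamma_k)^8\le C\big(\ell_k^8+\gamma_k^{4/3}\big).
\end{equation*}
There are at most $CA^8$ other values of $k$, and for them we use \eqref{crude}.
Summing in $k$ gives $\nrm{u}_{X(J)}^8\le CA^8/\theta$, and summing over the
intervals $J$ gives the bound in $X(0,\infty)$. Finally, we divide $(0,\infty)$
into at most $\exp(CA^8)$ intervals on which the $X$ norm of $u$ is at most
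$2\eta$, and apply Lemma \ref{small} ii) on each.
\end{proof}

\end{document}
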